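# Chern number, Berry phase, and bulk-edge correspondence for bosonic Bogoliubov systems with exceptional points and no spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the band topology of dynamically unstable bosonic Bogoliubov systems. Exceptional points (EPs) can join particle and hole bands so that no band is separable and the spectrum has no gap. We show that a gap is needed only in the *particle spectrum*, which consists of the eigenvalues in the closed upper half plane that have an eigenvector of nonnegative norm. Under this condition we define Berry phases and Chern numbers in the presence of EPs of any order, including exceptional rings. In two dimensions, we prove that the Chern number equals the spectral flow of normalizable edge modes, even when hole bands fill the gap. For inversion-symmetric chains, we prove an integer-valued bulk-edge correspondence whose reduction modulo 2 is the $\mathbb Z_2$ invariant of Ohashi, Kobayashi, and Kawaguchi. Their particle-hole invariant is shown to vanish. We also give the complete homotopy classification for a gap along a vertical line in the energy plane. A solvable model illustrates the results.

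## I. Introduction

Excitations of condensates, magnets, and parametrically driven photonic lattices can form topological bands [2–4]. Unlike their fermionic counterparts, they obey a non-Hermitian eigenvalue equation. When a band of positive norm (a particle band) meets a band of negative norm (a hole band), the two generically turn into a complex-conjugate pair. The unstable part of the Brillouin zone (BZ) is bounded by exceptional points (EPs), where the spectral projection of either band diverges.

Ohashi, Kobayashi, and Kawaguchi [1] defined a Berry phase in one dimension by passing around square-root EPs in the complex momentum plane. They showed that inversion symmetry quantizes it and observed the associated edge states numerically. They left open the quantization of a second invariant associated with particle-hole symmetry, the classification of such systems, and the definition of a Chern number in the presence of exceptional rings.

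Other approaches assume a gap in the full spectrum, hole bands included. The bulk-boundary correspondence of Peano and Schulz-Baldes [4] concerns isolated parts of that spectrum. General non-Hermitian classifications require a point gap, a line gap, or separated bands [5,6]. Chaudhary, Levin, and Clerk [7] deform gapped Hamiltonians to number-conserving ones, assuming dynamical stability. Recent index theorems dispense with stability [8,9], but they work at a frequency outside the bulk spectrum. This includes the Chern number used for unstable systems by Gardin, Cobanera, and Tettamanzi [9].

In this paper, we require only that particle bands be separated from each other. Hole bands may fill the gap and coalesce with the particle bands on both sides of it. Our main result is a Chern number for this situation, together with a proof of its bulk-edge correspondence [Eq. (12)]. We also obtain an exact bulk-edge correspondence for inversion-symmetric chains [Eq. (16)], the triviality of the particle-hole invariant [Eq. (17)], and a homotopy classification [Eq. (18)].

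Two of our tools come from the theory of indefinite inner products. Sorting eigenvalues by their motion under a dissipative perturbation goes back to Krein and to Gel'fand and Lidskii [10]. Our gap conditions are forms of the spectral points of definite type [11] and of type $\pi$ [12], and the discreteness statement in Sec. III C is essentially that of Ref. [12]. We prove the versions that we need.

Section II fixes the notation, and Sec. III develops the particle spectrum. Section IV treats the Chern number. Section V contains the one-dimensional invariants and the classification. A toy model is solved in Sec. VI, and Sec. VII concludes. Longer proofs are given in the appendices.

## II. Bogoliubov Hamiltonian and boundaries

We consider a $d$-dimensional lattice with $\mathcal N$ states per cell and couplings of finite range. The Bogoliubov Hamiltonian is

$$
H(k)=\begin{pmatrix}h(k)&\Delta(k)\\-\Delta(-k)^*&-h(-k)^*\end{pmatrix},\tag{1}
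$$

where $h=h^\dagger$ and $\Delta(k)^{\rm T}=\Delta(-k)$. With Pauli matrices $\tau_i$ in Nambu space, it has pseudo-Hermiticity and particle-hole symmetry (PHS):

$$
\tau_3H(k)\tau_3=H(k)^\dagger,\qquad \mathcal CH(k)\mathcal C^{-1}=-H(-k).\tag{2}
$$

Here $\mathcal C$ is $\tau_1$ times complex conjugation. Inversion symmetry (IS), when assumed, means $\mathcal PH(k)\mathcal P=H(-k)$, where $\mathcal P={\rm diag}(p,p^*)$ and $p$ is a constant unitary matrix with $p^2=1$.

We write $[u,v]=\langle u|\tau_3|v\rangle$ and reserve $\|v\|$ for the ordinary norm. A subspace is called positive, nonnegative, or negative if $[v,v]$ has that sign for all its nonzero vectors.

For a matrix function $a(k)=\sum_na_ne^{-ikn}$ of one momentum, let $T(a)$ be the Toeplitz operator with blocks $a_{x-y}$, $x,y\ge1$. A half-infinite chain is described by

$$
\hat H=T(H)+V,\tag{3}
$$

where $V$ is any pseudo-Hermitian term acting on finitely many cells. It need not be small. In two dimensions we apply $T$ to the variable $k_2$ and obtain a family $\hat H(k_1)$. There $V(k_1)$ is smooth and periodic, and it acts on a fixed number of cells.

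## III. Mathematical framework relating to the particle spectrum

In this section, $A$ is a bounded operator with $\tau_3A$ Hermitian, such as $H(k)$ or $\hat H$. The closed upper half plane is denoted by $\mathbb H$.

### A. Particle spectrum

We define the particle spectrum $\Sigma(A)\subset\mathbb H$ through its complement. A point $z\in\mathbb H$ is *not* in $\Sigma(A)$ if there is an $M\geq1$ such that

$$
M\|(A-z)v\|^2-[v,v]\ \ge\ \|v\|^2/M\quad\text{for all }v.\tag{4}
$$

Equivalently, $z\in\Sigma(A)$ if there are unit vectors with $(A-z)v_j\to0$ and $\liminf\,[v_j,v_j]\ge0$. For a matrix, $\Sigma(A)$ consists of the eigenvalues in $\mathbb H$ that have an eigenvector with $[v,v]\ge0$.

Inequality (4) survives an increase of $M$. With $2M$ in place of $M$, it also survives small changes of $A$ and $z$. One value of $M$ therefore serves on any compact set of pairs $(A,z)$ with $z\notin\Sigma(A)$.

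The *multiplicity* $m(E)$ of $E\in\mathbb H$ is the supremum of the dimensions of finite-dimensional nonnegative invariant subspaces on which $E$ is the only eigenvalue of $A$. For nonreal $E$, the form $[\cdot,\cdot]$ vanishes on the generalized eigenspace, so $m(E)$ is the algebraic multiplicity. A simple real eigenvalue has $m=1$ or $0$ according as its norm is positive or negative. Thus $m$ extends the labeling rule used for IS in Ref. [1] to arbitrary degeneracies.

A standard estimate for block matrices locates the particle spectrum. If $v=(x,y)$ is an eigenvector of Eq. (1) with $\|x\|\ge\|y\|$, then $(h-E)x=-\Delta y$. Hence

$$
{\rm dist}\big(E,{\rm spec}\,h(k)\big)\le\|\Delta(k)\|\quad\text{for }E\in\Sigma(H(k)),\tag{5}
$$

wherever the hole bands lie.

### B. Separation of particles from holes

In place of a complex momentum, we use the auxiliary operator

$$
A_\gamma=A+i\gamma\tau_3,\qquad\gamma>0.
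$$

More generally, we call a bounded operator $B$ dissipative if ${\rm Im}[v,Bv]\ge\gamma\|v\|^2$ for some $\gamma>0$. Then

$$
{\rm Im}[v,(A+B-z)v]\ \ge\ \gamma\|v\|^2-({\rm Im}\,z)[v,v].\tag{6}
$$

In particular, $A+B-z$ is invertible for real $z$, because $\tau_3(A+B-z)$ has imaginary part at least $\gamma$. Moreover,

$$
\|(A+B-z)v\|\ge\gamma\|v\|\tag{7}
$$

holds if $z$ is real, or if $z$ satisfies Eq. (4) and $\|B\|\le1/(2M)$. To see the second case, suppose that a unit vector violates Eq. (7). Equation (6) gives $[v,v]>0$, and Eq. (4) then gives $\|(A-z)v\|\ge1/M$. So $\|(A+B-z)v\|\ge1/(2M)\ge\gamma$, a contradiction.

A finite-dimensional invariant subspace of $A_\gamma$ whose eigenvalues lie above the real axis is positive. Indeed, for $v$ in this subspace, $v(t)=e^{-iA_\gamma t}v$ decays as $t\to-\infty$, while

$$
\frac{d}{dt}[v(t),v(t)]=2\gamma\|v(t)\|^2 .
$$

Likewise, eigenvalues below the axis give a negative subspace. A definite subspace of $\mathbb C^{2\mathcal N}$ has dimension at most $\mathcal N$. Therefore $H_\gamma(k)$ has exactly $\mathcal N$ eigenvalues on each side of the real axis, for every $k$ and every $\gamma>0$.

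### C. Counting rule

A *window* $\Omega$ is a bounded polygonal region that is open relative to $\mathbb H$. Its *wall* is its boundary relative to $\mathbb H$. The full contour $\partial\Omega$ consists of the wall and segments of the real axis. We write

$$
P_\Omega(A_\gamma)=\frac1{2\pi i}\oint_{\partial\Omega}(z-A_\gamma)^{-1}dz .
$$

Let $G\subset\mathbb H$ be relatively open, connected, and unbounded. Suppose that for every compact $K\subset G$ there are an $M\ge1$ and a compact operator $Y\ge0$ such that

$$
M\|(A-z)v\|^2-[v,v]+\langle v|Y|v\rangle\ge\|v\|^2/M\quad(z\in K).\tag{8}
$$

For a matrix, this holds with $G=\mathbb H$.

*Under condition (8), $\Sigma(A)\cap G$ has no accumulation point in $G$ and consists of eigenvalues with $1\le m(E)<\infty$. If $\overline\Omega\subset G$ and the wall avoids $\Sigma(A)$, then for all small $\gamma>0$,*

$$
{\rm rank}\,P_\Omega(A_\gamma)=N_\Omega(A):=\sum_{E\in\Omega}m(E).\tag{9}
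$$

*The number $N_\Omega(A)$ is locally constant among operators satisfying these conditions.*

The proof is given in Appendix A. Equation (9) lets us calculate at $\gamma>0$ and draw conclusions about the physical operator at $\gamma=0$.

### D. Bulk bands and edge modes

By Eq. (9), $H(k)$ has $\mathcal N$ particle eigenvalues counted with multiplicity, and they vary continuously with $k$. We call a group of $n$ of them *isolated* if, near each $k$, it is the part of $\Sigma(H(k))$ in a window whose wall avoids $\Sigma(H(k))$. The group may meet hole bands in any way.

Cover the BZ by finitely many closed patches, each with such a window. For small $\gamma$, Eq. (7) shows that the projections $P_\Omega(H_\gamma(k))$ agree on overlaps. They define a smooth projection $P_\gamma(k)$ of rank $n$ on the whole BZ, and its range is positive.

For statements about edges, we define the *particle gap* $G$ as the unbounded component of

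$$
\mathbb H\setminus\bigcup_k\Sigma(H(k)),
$$

and we use one window whose wall lies in $G$. A large rectangle covers both a gap along a vertical line and a gap between purely imaginary bands, such as the one found in Ref. [1].

The operator $\hat H$ satisfies Eq. (8) on $G$. To see this, apply $T$ to the matrix inequality $M(H-z)^\dagger(H-z)-\tau_3\ge1/M$. The operators $T\big((H-z)^\dagger(H-z)\big)$ and $(\hat H-z)^\dagger(\hat H-z)$ differ only on finitely many cells. We can therefore take $Y$ to be a multiple of the projection onto those cells.

We call the points of $\Sigma(\hat H)\cap G$ *edge eigenvalues*. By the counting rule they are discrete, have square-summable eigenvectors, and move continuously within $G$. This remains true inside a hole continuum. An edge eigenvalue there may acquire a positive imaginary part, but it cannot disappear.

## IV. Chern number and bulk-edge correspondence

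### A. Chern number

For an isolated group in two dimensions, we define

$$
{\rm Ch}=\frac{i}{2\pi}\int_{\rm BZ}{\rm tr}\big(P_\gamma[\partial_1P_\gamma,\partial_2P_\gamma]\big)\,d^2k,\tag{10}
$$

where brackets between operators denote the commutator. This is the Chern number of the bundle ${\rm ran}\,P_\gamma$, and hence an integer. By continuity, it is independent of small $\gamma>0$ and is unchanged by deformations that keep the group isolated. No condition on the order or arrangement of EPs is needed.

### B. Spectral flow of edge modes

Let the group be enclosed by a window $\Omega$ whose wall lies in $G$. We count the edge eigenvalues that enter $\Omega$ as $t=k_1$ increases by $2\pi$. To allow degenerate crossings, we adapt the definition of Phillips [13].

Let $\Omega^s$ be the $s$-neighborhood of $\Omega$ in $\mathbb H$, taken in the maximum norm of the plane. Fix $s_0>0$ with $\overline{\Omega^{s_0}}\setminus\Omega\subset G$. At each $t$, the wall of $\Omega^s$ avoids the edge eigenvalues for all but finitely many $s\in(0,s_0)$. It then avoids them for nearby $t$ as well.

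We can thus divide the circle into intervals $[t_{j-1},t_j]$, each with a window $\Omega_j=\Omega^{s_j}$ whose wall is never met. With cyclic indices, set

$$
{\rm Sf}=\sum_j\sum_{E\in G}m_{t_j}(E)\big(1_{\Omega_{j+1}}(E)-1_{\Omega_j}(E)\big),\tag{11}
$$

where $m_t$ is the multiplicity for $\hat H(t)$. When the wall of $\Omega$ is met only finitely often, Sf is the number of entries minus the number of exits. The definition involves only the physical Hamiltonian.

*For every boundary term $V(k_1)$,*

$$
{\rm Sf}={\rm Ch}.\tag{12}
$$

*In particular, if ${\rm Ch}\ne0$, then for some $k_1$ the wall contains an eigenvalue of $\hat H(k_1)$ with a square-summable eigenvector of nonnegative norm.*

If the wall meets the real axis only inside hole bands, this edge mode is either dynamically unstable or a bound state at a frequency within the bulk spectrum.

### C. Proof of Eq. (12)

After reduction to $\gamma>0$, we use a trace calculation of the kind familiar from the Hermitian case [14]. It does not require orthogonal projections.

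By compactness and Eqs. (7) and (9), we can choose one $\gamma>0$ with three properties:

1. The bulk projection $P=P_\gamma$ is the same for all $\Omega_j$.
2. The projection $\hat P_j(t)=P_{\Omega_j}(\hat H_\gamma(t))$ exists throughout $[t_{j-1},t_j]$. Here we also use that $\hat H_\gamma-z$ has index zero on the wall (Appendix A).
3. The $j$th term of Eq. (11) equals ${\rm Tr}\big(\hat P_{j+1}(t_j)-\hat P_j(t_j)\big)$. This is Eq. (9) for the region between the two walls.

With $r_z=(z-H_\gamma)^{-1}$, we have

$$
(z-\hat H_\gamma)^{-1}-T(r_z)=(z-\hat H_\gamma)^{-1}\big\{1-(z-\hat H_\gamma)T(r_z)\big\}.
$$

The operator in braces has its range in a fixed finite set of cells. Integrating over $\partial\Omega_j$ shows that $Q_j=\hat P_j-T(P)$ is trace class and is smooth in $t$ in the trace norm. Property 3 now gives

$$
{\rm Sf}=\sum_j{\rm Tr}\big(Q_{j+1}(t_j)-Q_j(t_j)\big)=-\sum_j\int_{t_{j-1}}^{t_j}{\rm Tr}\,\dot Q_j\,dt .
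$$

Every differentiable family of projections obeys $\dot P=[[\dot P,P],P]$. We apply this identity to $\hat P_j$ and to $P$, and put $a=[\partial_1P,P]$. For smooth symbols $b$ and $c$, the difference $T(b)T(c)-T(bc)$ is trace class. Hence $[\dot{\hat P}_j,\hat P_j]-T(a)$ is trace class. A commutator of a trace-class operator with a bounded operator has zero trace, so

$$
{\rm Tr}\,\dot Q_j={\rm Tr}\big\{[T(a),T(P)]-T([a,P])\big\}.
$$

Summing diagonal blocks gives

$$
{\rm Tr}\{T(b)T(c)-T(bc)\}=-\sum_{n\ge1}n\,{\rm tr}(b_nc_{-n}).
$$

Using this for both orders of $a$ and $P$, we find

$$
{\rm Tr}\,\dot Q_j=\frac i{2\pi}\int{\rm tr}(a\,\partial_2P)\,dk_2=-\frac i{2\pi}\int{\rm tr}\big(P[\partial_1P,\partial_2P]\big)dk_2 .
$$

Integration over $t$ proves Eq. (12).

## V. Other topological invariants

### A. Berry phase

In one dimension, choose smooth periodic frames with $P_\gamma=u^{\rm R}u^{{\rm L}\dagger}$ and $u^{{\rm L}\dagger}u^{\rm R}=1$. The Wilson loop

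$$
W_\gamma=\exp\Big(-\int_{-\pi}^\pi\alpha(k)\,dk\Big),\qquad\alpha={\rm tr}\big(u^{{\rm L}\dagger}\partial_ku^{\rm R}\big),\tag{13}
$$

is independent of the frames. Its argument is the Berry phase of the symmetrized connection used in Ref. [1].

Suppose that the chosen bands meet the others only at square-root EPs. Suppose also that the contour $\ell$ of Ref. [1], along which the labeled bands continue analytically, exists. Let $W_\ell$ be the Wilson loop along $\ell$ at $\gamma=0$. Appendix B shows that

$$
W_\ell=\lim_{\gamma\to0^+}W_\gamma.\tag{14}
$$

Equation (13) therefore extends the contour construction. It also applies to higher-order EPs, to EPs at $k=0$ or $\pi$, and to ungapped Nambu–Goldstone modes.

### B. Invariants associated with inversion symmetry

For $k_*=0,\pi$, let $n_-(k_*)$ be the total multiplicity of the group in the sector $\mathcal P=-1$ of $H(k_*)$. For every small $\gamma>0$,

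$$
W_\gamma=(-1)^{\nu_{\rm IS}},\qquad\nu_{\rm IS}=n_-(0)+n_-(\pi)\pmod2.\tag{15}
$$

The usual sewing-matrix argument [1,3] applies, because $H_\gamma$ retains IS. Write $u^{\rm R}(k)=\mathcal Pu^{\rm R}(-k)U(k)$. Then $\alpha(k)+\alpha(-k)=\partial_k\log\det U$, and so $W_\gamma=\det U(0)/\det U(\pi)$. Equation (9), applied to the odd sector, gives $\det U(k_*)=(-1)^{n_-(k_*)}$.

Now consider an open chain $H_L$ of $L$ cells, with the term $V$ at its left end and the mirror image of $V$ at its right end. It commutes with $(\mathcal Iv)_x=\mathcal Pv_{L+1-x}$. Take a window whose wall lies in $G$ and avoids the edge eigenvalues of $\hat H$. The second condition can be met by an arbitrarily small displacement. Let $N^+$ and $N^-$ be the values of $N_\Omega$ in the even and odd sectors of $H_L$.

*For all sufficiently large $L$,*

$$
N^+-N^-=\begin{cases}n_-(\pi)-n_-(0),&L\text{ even},\\ n-n_-(0)-n_-(\pi),&L\text{ odd}.\end{cases}\tag{16}
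$$

*In particular, $N_\Omega(H_L)\equiv nL+\nu_{\rm IS}\pmod 2$.*

The proof is given in Appendix C. Equation (16) extends the Hermitian mode-counting rule, or filling anomaly [15,16], to unstable systems without a spectral gap.

As in the Hermitian case, $\nu_{\rm IS}=1$ does not by itself force a midgap state. In a number-conserving Su–Schrieffer–Heeger chain with only intercell hopping $t$, the end sites are decoupled. An on-site energy $t$ moves both end modes into the upper band. The lower band still has $L-1$ modes, as Eq. (16) requires.

### C. Invariant associated with particle-hole symmetry

The invariant $\nu_{\rm PHS}$ of Ref. [1] is the Berry phase of all hole bands divided by $\pi$. For this purpose, complex eigenvalues with $k\,{\rm Im}E<0$ count as holes. This labeling needs a separation at $k=0$ and $\pi$. We therefore assume that at these two momenta every eigenvalue is real and has a definite eigenspace.

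The labeling is produced by

$$
H'_\gamma(k)=H(k)+i\gamma\sin k\,\tau_3,
$$

which retains PHS. For $\sin k\ne0$, the argument of Sec. III B shows that one of its two half-plane spectral subspaces is positive and the other negative. We call them $\mathcal S_+(k)$ and $\mathcal S_-(k)$.

Both subspaces are smooth through $k_*=0,\pi$. Indeed, the positive and negative spectral subspaces of $H(k_*)$ continue smoothly to nearby $k$. The identity $({\rm Im}E)[v,v]=\gamma\sin k\,\|v\|^2$ for eigenvectors identifies these continuations with $\mathcal S_\pm$.

*The Wilson loop of the projection onto $\mathcal S_-$ along $\mathcal S_+$ satisfies*

$$
W_\gamma>0\quad\text{for all }\gamma>0.\tag{17}
$$

To prove this, write the two subspaces as graphs,

$$
\mathcal S_+={\rm ran}\binom1{X_+},\qquad\mathcal S_-={\rm ran}\binom{X_-}1 .
$$

Definiteness gives $\|X_\pm\|<1$, and PHS gives $X_-(-k)=X_+(k)^*$. We choose the frames

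$$
u^{\rm R}=\binom{X_-}1,\qquad u^{{\rm L}\dagger}=(1-X_+X_-)^{-1}(-X_+,\ 1).
$$

Then $\alpha=-{\rm tr}\{(1-X_+X_-)^{-1}X_+\partial_kX_-\}$, and PHS gives

$$
\alpha(k)-\alpha(-k)^*=\partial_k\,{\rm tr}\log(1-X_+X_-).
$$

The logarithm is defined by its power series and is periodic. Hence $\int\alpha\,dk$ is real, which proves Eq. (17).

Equation (14) also holds for $H'_\gamma$. Since $W_\ell\ne0$, it follows that $W_\ell>0$, that is, $\nu_{\rm PHS}=0$. Reference [1] proved quantization only for contours that pass all EPs on the same side. Here the sides are arbitrary.

### D. Homotopy classification

Fix $\mu>0$. Negative $\mu$ is reduced to this case by $H\to-H$. Let $\mathcal X_n$ be the space of continuous families of the form (1) that have no particle eigenvalue on the line ${\rm Re}\,E=\mu$ and have $n$ particle eigenvalues to its left. Hole bands may cross the line.

For the group on the left, ${\rm ran}\,P_\gamma(k)$ is positive, so its projection onto the upper Nambu components is injective. The image is an $n$-dimensional subspace $q_H(k)\subset\mathbb C^{\mathcal N}$.

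*The assignment $H\mapsto q_H$ gives a bijection between the path components of $\mathcal X_n$ and the homotopy classes of maps from the BZ to the Grassmannian:*

$$
\pi_0(\mathcal X_n)\cong\big[T^d,{\rm Gr}_n(\mathbb C^{\mathcal N})\big].\tag{18}
$$

*Every component contains a number-conserving Hamiltonian. With IS, the same holds for equivariant maps and homotopies.*

The proof is given in Appendix D. It shows that all EPs and complex eigenvalues can be removed from the bulk without closing the particle gap.

For $0<n<\mathcal N$, the Grassmannian is simply connected and has $\pi_2=\mathbb Z$. The connected components of its inversion-fixed set are labeled by $n_-$. We thus obtain the following complete sets of invariants.

| Dimension and symmetry | Complete invariants |
|---|---|
| $d=1$ | $n$ |
| $d=1$ with IS | $n,\ n_-(0),\ n_-(\pi)$ |
| $d=2$ | $n,\ {\rm Ch}$ |

A gap in the full spectrum carries two Chern numbers [5,7]. Equation (18) shows that exactly one survives when hole bands are allowed to close that gap.

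## VI. Toy model with no separable band

We add a scalar dispersion and on-site pairing to the Qi–Wu–Zhang model [17]. With Pauli matrices $\sigma_i$ and $c_i=\cos k_i$, let

$$
h=d_0+\mathbf d\cdot\boldsymbol\sigma,\qquad\Delta=g\,\mathbb 1,\qquad0<g<\tfrac12,
$$

$$
\mathbf d=(\sin k_1,\ \sin k_2,\ 1+c_1+c_2),\qquad d_0=1-d_3/2 .
$$

### A. Bulk spectrum

Conjugation by ${\rm diag}(1,\sigma_1)$ turns $H$ into $\mathbf d\cdot\boldsymbol\sigma+d_0\tau_3+ig\tau_2\sigma_1$. Its square is

$$
|\mathbf d|^2+d_0^2-g^2+2d_0\tau_3\,\mathbf d\cdot\boldsymbol\sigma+2igd_1\tau_2,
$$

in which the last two terms anticommute. The model has IS with $p=\sigma_3$. Together with Eq. (2), this makes the spectrum at each $k$ symmetric under $E\to-E$. The eigenvalues are therefore $\pm E_+$ and $\pm E_-$, where

$$
E_\pm^2=|\mathbf d|^2+d_0^2-g^2\pm2\sqrt{d_0^2|\mathbf d|^2-g^2d_1^2}.\tag{19}
$$

The curves $d_0^2|\mathbf d|^2=g^2d_1^2\ne0$ are exceptional lines. They bound an unstable region that is pinched at $k=(0,\pm\pi/2)$. On the line $k_1=\pi$ we have $E_-^2=c_2^2/4-g^2$, which gives a second instability, with EPs at zero energy.

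The four bands cannot be divided into two continuous groups that are disjoint at every $k$. At $k=(0,\pi/2)$, the eigenvalues are $\pm\sqrt{5-g^2}$, each twice. The map $E\to-E$ would exchange the two groups there, and hence everywhere by continuity. This is impossible at $k=(\pi,\arccos2g)$, where zero is an eigenvalue.

There is also no real frequency gap between the bands. On $k_1=0$, one branch is

$$
E^2=\big(\sqrt{5+4c_2}+c_2/2\big)^2-g^2 .
$$

Together with $\pm E_-$ on $k_1=\pi$, it covers the whole real interval $|E|\le\sqrt{49/4-g^2}$.

### B. Chern number and edge modes

We have $|\mathbf d|^2=1+2(1+c_1)(1+c_2)\ge1$. The eigenvalues $1-d_3/2\pm|\mathbf d|$ of $h$ thus lie at distance at least $1/2$ from $1$. By Eq. (5), the strip $|{\rm Re}\,E-1|<1/2-g$ contains no particle eigenvalue.

This gap stays open as $g\to0$. The Chern number of the particle band on the left is therefore that of the lower band of $h$. The unit vector $\mathbf d/|\mathbf d|$ reaches the south pole only at $(\pi,\pi)$, and it does so nondegenerately. Hence $|{\rm Ch}|=1$.

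By Eq. (12), for every boundary term $V$, normalizable edge modes cross the line ${\rm Re}\,E=1$ with net count $\pm1$. This happens although no bulk band is separable and the gap is entirely filled by a hole band.

## VII. Conclusion

A gap in the particle spectrum suffices for the band topology of an unstable bosonic system. It gives a Berry phase and a Chern number in the presence of arbitrary EPs. It also gives exact statements about the physical spectrum with a boundary, namely Eqs. (12) and (16). The particle-hole Berry phase of Ref. [1] is trivial, and for a vertical gap the phases are classified by Eq. (18).

Several questions remain. Equation (12) assumes periodicity along the edge, although definition (4) makes sense with disorder. We have not classified gaps of other shapes or included time-reversal symmetry. Finally, the edge theorems concern the unbounded component $G$. Bounded components can carry point-gap phenomena such as those of Refs. [8,9], which our results do not cover.

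## Appendix A: Proof of Eq. (9)

We use the following standard facts [18, Chap. IV]. An operator $S$ has finite-dimensional kernel and closed range exactly when no weakly null sequence of unit vectors has $Sv_j\to0$. On such operators the index is locally constant. For such an $S$, $\dim\ker(S-z)$ is constant for small $z\ne0$. We also use the analytic Fredholm theorem: if $S-z$ is Fredholm on a connected open set and invertible at one point of it, then the spectrum in that set consists of isolated eigenvalues of finite algebraic multiplicity.

*Fredholm property.* Enlarge a given compact $K\subset G$ so that it is connected and contains a point with $|z|>\|A\|+1$. Let $B$ be dissipative with $\|B\|\le1/(2M)$.

Suppose that weakly null unit vectors satisfy $(A+B-z)v_j\to0$ for some $z\in K$. Equation (6) gives $[v_j,v_j]>0$ for large $j$. Equation (8) then gives $M\|B\|^2\ge1/M$, which is false. Hence $A+B-z$ is Fredholm of index zero on $K$, and its spectrum there is discrete.

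The same argument works for $B=0$ and nonreal $z$, since $(A-z)v_j\to0$ then forces $[v_j,v_j]\to0$. The set $G\setminus\mathbb R$ is connected and unbounded. So $A$ has discrete spectrum in it, and so does every finite-rank perturbation of $A$.

*Discreteness on the real axis.* We first prove a limiting statement. Let $\lambda\in G$ be real, let $S$ be a nilpotent $r\times r$ matrix, and let $\Phi_j$ be isometries on $\mathbb C^r$ such that

$$
(A-\lambda)\Phi_j-\Phi_jS\to0,\qquad\liminf\,[\Phi_jc,\Phi_jc]\ge0\ \text{ for all }c.\tag{A1}
$$

We claim that $m(\lambda)\ge r$.

Pass to a weakly convergent subsequence with limit $\Phi$, and put $\Psi_j=\Phi_j-\Phi$. Then $(A-\lambda)\Phi=\Phi S$ and $(A-\lambda)\Psi_j-\Psi_jS\to0$. Suppose $\Psi_jS^2c\to0$. The weakly null vectors $w_j=\Psi_jSc$ then satisfy $(A-\lambda)w_j\to0$ and

$$
[w_j,w_j]=[\Psi_jc,(A-\lambda)w_j]+o(1)\to0 .
$$

Equation (8) gives $w_j\to0$. Descending induction from $S^r=0$ yields $\Psi_jS\to0$, and hence $(A-\lambda)\Psi_j\to0$.

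Now apply Eq. (8) to $\Psi_jc$. The cross terms between $\Phi$ and $\Psi_j$ tend to zero, so

$$
[\Phi c,\Phi c]\ge\big(\|c\|^2-\|\Phi c\|^2\big)/M\ge0 .
$$

Thus $\Phi$ is injective and its range is nonnegative, which proves the claim. With $r=1$, it shows that every real point of $\Sigma(A)\cap G$ has an eigenvector of nonnegative norm.

Suppose next that distinct points $z_j\in\Sigma(A)$ converge to a real $\lambda\in G$. Choose eigenvectors of nonnegative norm. They are mutually orthogonal for $[\cdot,\cdot]$, because $z_j\ne z_l^*$ for $j\ne l$. Their closed span $\mathcal S$ is therefore nonnegative and invariant.

By Eq. (8), $(A-\lambda)|_{\mathcal S}$ has finite-dimensional kernel and closed range. So $\dim\ker(A-z)|_{\mathcal S}$ is constant in a punctured disk around $\lambda$. It is positive at the $z_j$, and therefore every point of that disk is an eigenvalue. This contradicts discreteness in $G\setminus\mathbb R$.

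*Counting.* The set $\Sigma(A)\cap\overline\Omega$ is now known to be finite. By Eq. (7), the eigenvalues of $A_\gamma$ in $\Omega$ approach this set as $\gamma\to0$. At a nonreal point $E$, their number is $m(E)$ by ordinary perturbation theory.

At a real point $\lambda$, choose a small window $D$ whose closure contains no other point of $\Sigma(A)$. Small dissipative operators $B$ form a convex set, and $\partial D$ stays in the resolvent set of $A+B$. The number $r$ of eigenvalues of $A+B$ in $D$ is thus independent of $B$.

Take $B=i\gamma\tau_3$ and orthonormal bases of the corresponding spectral subspaces, which are positive by Sec. III B. Along a sequence $\gamma\to0$, the matrices of $A_\gamma-\lambda$ in these bases converge to a nilpotent matrix. Condition (A1) holds, so $m(\lambda)\ge r$.

Conversely, let $\mathcal S$ be any subspace admitted in the definition of $m(\lambda)$, with orthogonal projection $\Pi$. Put

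$$
Z=\tau_3\Pi-\Pi\tau_3(1-\Pi),\qquad B_0=i\epsilon\,\tau_3Z
$$

for small $\epsilon>0$. Then $B_0=i\epsilon$ on $\mathcal S$, so $\lambda+i\epsilon$ is an eigenvalue of $A+B_0$ of algebraic multiplicity at least $\dim\mathcal S$. It is isolated because $B_0$ has finite rank. Since $Z+Z^\dagger=2\Pi\tau_3\Pi\ge0$, the operator $B_0+i\gamma\tau_3$ is dissipative. Taking $\gamma$ small gives $r\ge\dim\mathcal S$. Hence $r=m(\lambda)$, and Eq. (9) follows.

Finally, Eq. (7) holds on $\partial\Omega$ for all pseudo-Hermitian $A'$ in a ball around $A$ and all $\gamma$ in a common interval $(0,\gamma_0]$. The index stays zero on this connected family, so $P_\Omega(A'_\gamma)$ exists and has constant rank. This proves that $N_\Omega$ is locally constant.

## Appendix B: Proof of Eq. (14)

Both $H_\gamma$ and $H'_\gamma$ are analytic in $\gamma$ and in the complex momentum $\kappa$. Away from the EPs, their projections converge, together with their derivatives, to the labeled projections at $\gamma=0$.

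By a square-root EP we mean a point $k_0$ where exactly one particle eigenvalue and one hole eigenvalue meet, and where $D=(E_1-E_2)^2$ has a simple zero. In a small disk around $k_0$, the function $D(\kappa,\gamma)$ is analytic. For small $\gamma$, it has exactly one zero there by Rouché's theorem. This zero is not real when $\gamma>0$, because for real $\kappa$ the two eigenvalues lie on opposite sides of the real energy axis.

The projection therefore continues analytically into the half disk that does not contain the zero. Replacing the diameter by that semicircle leaves $W_\gamma$ unchanged. Let $\gamma\to0$ along any sequence for which the semicircle is the same. On it, $D$ stays away from zero, so the projection converges to an analytic continuation joining the labeled projections at the two ends.

A circuit around $k_0$ exchanges the two eigenvalues. Only one semicircle can therefore join the labels in this way, and it is the one prescribed for $\ell$. If several pairs meet at the same $k_0$ at different energies, we apply the argument to each pair. The existence of $\ell$ means that they select the same side. This proves Eq. (14).

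## Appendix C: Proof of Eq. (16)

Choose $M$ so that Eq. (4) holds on the wall for $\hat H$ and for all $H(k)$. Take real functions $\chi_1,\chi_2$ on the chain with $\chi_1^2+\chi_2^2=1$ and increments $O(1/L)$. Let $\chi_1$ vanish on the right third and $\chi_2$ on the left third. Since the range is finite,

$$
\sum_i\|(H_L-z)\chi_iv\|^2=\|(H_L-z)v\|^2+O(1/L)\|v\|^2 .
$$

Also, $\sum_i[\chi_iv,\chi_iv]=[v,v]$. On $\chi_1v$, the chain acts as $\hat H$, and on $\chi_2v$ it acts as the mirror image of $\hat H$. Adding the two inequalities shows that $H_L$ satisfies Eq. (4) on the wall with constant $2M$ for all large $L$.

Fix $\gamma=1/(4M)$, independently of $L$. By Eq. (7), no eigenvalue crosses $\partial\Omega$ as the perturbation grows from $0^+$ to $\gamma$. Applying Eq. (9) in each parity sector gives

$$
N^+-N^-={\rm Tr}(\mathcal IP_L),\qquad P_L=P_\Omega(H_L+i\gamma\tau_3).
$$

On $\partial\Omega$, the resolvents of the chain and of the bulk have norm at most $1/\gamma$. We now use the Combes–Thomas argument [19]. Conjugation by $e^{\pm cx}$ changes either Hamiltonian by less than $\gamma/2$ if $c>0$ is small, uniformly in $L$. The $(x,y)$ blocks of both resolvents are therefore bounded by $(2/\gamma)e^{-c|x-y|}$.

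The chain and the bulk differ only near the ends. By the resolvent identity, blocks of $P_L$ at bounded distance from the center converge to the Fourier coefficients $(P_\gamma)_{x-y}$. Dominated convergence gives

$$
{\rm Tr}(\mathcal IP_L)=\sum_x{\rm tr}\big\{\mathcal P(P_L)_{L+1-x,\,x}\big\}\longrightarrow\sum_{j\equiv L+1\ ({\rm mod}\ 2)}{\rm tr}\big\{\mathcal P(P_\gamma)_j\big\}
$$

as $L\to\infty$ with fixed parity. The limit equals

$$
\tfrac12\,{\rm tr}\big\{\mathcal PP_\gamma(0)\big\}-\tfrac12(-1)^L\,{\rm tr}\big\{\mathcal PP_\gamma(\pi)\big\}.
$$

Since ${\rm tr}\{\mathcal PP_\gamma(k_*)\}=n-2n_-(k_*)$, this is the right-hand side of Eq. (16). The left-hand side is an integer, so it equals its limit for large $L$.

## Appendix D: Proof of Eq. (18)

The homotopy class of $q_H$ is independent of small $\gamma$. It is constant along paths in $\mathcal X_n$, because one $\gamma$ serves for a whole path.

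Identify a subspace with its orthogonal projection. Every map $q$ is realized by the *normal form*

$$
h=\mu+1-2q,\qquad\Delta=0,
$$

and homotopic maps give homotopic normal forms. It remains to deform an arbitrary $H\in\mathcal X_n$ to a normal form.

*Removal of EPs.* By compactness, some strip $|{\rm Re}\,E-\mu|\le\epsilon<\mu$ contains no particle eigenvalue. All eigenvalues in this strip are then real and have negative eigenspaces. They have no Jordan chains, because an eigenvector in the range of $H-E$ has zero norm. The spectral subspace of the strip is consequently negative.

Cover the BZ by finitely many open sets $U_a$ such that, on $U_a$, some line ${\rm Re}\,E=\mu_a$ inside the strip contains no eigenvalue. Let $\Pi_a(k)$ be the spectral projection to the right of that line. It is pseudo-Hermitian, since this half plane is invariant under complex conjugation. With a partition of unity $\phi_a$ compactly supported in $U_a$, define

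$$
F_+=\sum_a\phi_a\Pi_a,\qquad F(k)=F_+(k)-\mathcal CF_+(-k)\mathcal C^{-1}.
$$

The family $F$ is continuous and satisfies Eq. (2). It acts as a real scalar on each generalized eigenspace of $H(k)$. This scalar is $1$ to the right of the strip and at most $0$ to its left.

Along the path $(1-s)H+2\mu sF$, eigenvalues from outside the strip never reach ${\rm Re}\,E=\mu$. Any eigenvector with eigenvalue on that line thus lies in the negative subspace of the strip. The path stays in $\mathcal X_n$ and ends at $2\mu F$.

*Construction of a metric.* Near any $k$, the matrix $F$ is a real linear combination of finitely many commuting continuous projections. Taking products of these projections and their complements, we can write

$$
F=\sum_lf_le_l,\qquad e_le_{l'}=\delta_{ll'}e_l,\qquad\sum_le_l=1,
$$

with real $f_l$. The matrix $\eta=\sum_le_l^\dagger e_l$ is positive definite, and $\eta F$ is Hermitian. Both properties are preserved by convex combinations. A partition of unity therefore gives a global continuous $\eta(k)$ with these properties. By averaging, we also arrange $\mathcal C\eta(k)\mathcal C^{-1}=\eta(-k)$.

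*Removal of pairing.* The system is now dynamically stable, and this last step is in the spirit of Ref. [7]. The invertible matrix $\eta^{-1}\tau_3$ commutes with $F$ and is self-adjoint for the metric $\eta$. Put

$$
J={\rm sgn}(\eta^{-1}\tau_3),\qquad\Gamma=\tau_3J .
$$

Then $\Gamma=\eta\,(\eta^{-1}\tau_3J)$ is Hermitian and positive definite, and $\mathcal C\Gamma(k)\mathcal C^{-1}=\Gamma(-k)$. From $J^2=1$ we get $\tau_3\Gamma\tau_3=\Gamma^{-1}$, and hence

$$
\Gamma^{s/2}\tau_3\Gamma^{s/2}=\tau_3\qquad(0\le s\le1).
$$

Conjugation by $\Gamma^{s/2}$ thus preserves Eq. (2) and the particle spectrum. At $s=1$, it takes $J$ to $\tau_3$. It therefore takes $2\mu F$ to a Hamiltonian that commutes with $\tau_3$, that is, one with $\Delta=0$. The particle spectrum of this Hamiltonian is ${\rm spec}\,h$, which avoids $\mu$. Linear flattening of $h$ gives a normal form.

With IS, we first replace $F_+(k)$ by its average with $\mathcal PF_+(-k)\mathcal P$, which is again a convex combination of projections of the same kind. We average $\eta$ in the same way. Every step then preserves IS, and $q_H$ is equivariant. This completes the proof.

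## References

[1] T. Ohashi, S. Kobayashi, and Y. Kawaguchi, *Generalized Berry phase for a bosonic Bogoliubov system with exceptional points*, arXiv:1904.08724.

[2] R. Shindou, R. Matsumoto, S. Murakami, and J. Ohe, Phys. Rev. B **87**, 174427 (2013).

[3] G. Engelhardt and T. Brandes, Phys. Rev. A **91**, 053621 (2015).

[4] V. Peano and H. Schulz-Baldes, *Topological edge states for disordered bosonic systems*, arXiv:1708.08798.

[5] K. Kawabata, K. Shiozaki, M. Ueda, and M. Sato, *Symmetry and topology in non-Hermitian physics*, arXiv:1812.09133.

[6] K. Yang, Z. Li, J. L. K. König, L. Rødland, M. Stålhammar, and E. J. Bergholtz, *Homotopy, symmetry, and non-Hermitian band topology*, arXiv:2309.14416.

[7] G. Chaudhary, M. Levin, and A. A. Clerk, *A simple approach to characterizing band topology in bosonic pairing Hamiltonians*, arXiv:2104.07449.

[8] M. Ughrelidze, L. Viola, and E. Cobanera, *Decoupling band topology from criticality in bosonic systems*, arXiv:2607.01334.

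[9] A. Gardin, E. Cobanera, and G. C. Tettamanzi, *Many-body symmetry protected bulk-boundary correspondences for Bosonic dynamical matrices*, arXiv:2612.04660.

[10] V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients* (Wiley, 1975), Chap. III.

[11] H. Langer, A. Markus, and V. Matsaev, Math. Ann. **308**, 405 (1997).

[12] T. Ya. Azizov, P. Jonas, and C. Trunk, J. Funct. Anal. **226**, 114 (2005); see also F. Philipp and C. Trunk, arXiv:1405.2307.

[13] J. Phillips, Canad. Math. Bull. **39**, 460 (1996).

[14] J. Kellendonk, T. Richter, and H. Schulz-Baldes, Rev. Math. Phys. **14**, 87 (2002).

[15] J.-W. Rhim, J. Behrends, and J. H. Bardarson, Phys. Rev. B **95**, 035421 (2017).

[16] W. A. Benalcazar, T. Li, and T. L. Hughes, Phys. Rev. B **99**, 245151 (2019).

[17] X.-L. Qi, Y.-S. Wu, and S.-C. Zhang, Phys. Rev. B **74**, 085308 (2006).

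[18] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976).

[19] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
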